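\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fr}{\mathfrak r}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
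\newcommand{\bT}{\mathbf T}
\newcommand{\bG}{\mathbf G}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Complexity and rank varieties in category $\cO$]{Complexity and rank varieties in category $\cO$ for basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of every module in the BGG category $\cO$ for the general linear, orthosymplectic and exceptional Lie superalgebras. It equals the dimension of a rank variety, defined by the non-vanishing of Duflo--Serganova functors. This gives the general link between complexity and associated varieties sought by Coulembier and Serganova. The complexity lies between the maximal rank in the associated variety and twice that rank, and it equals the former for modules with a Verma flag. Verma modules for any Borel subalgebra have complexity equal to their atypicality, and the maximal complexity in any block is twice its atypicality. We also show that associated varieties in category $\cO$ are hereditary up to the Weyl group action, but need not be hereditary themselves.
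\end{abstract}

\maketitle

\section{Introduction}

Category $\cO$ for a semisimple Lie algebra has finite global dimension. For a basic classical Lie superalgebra $\fg$ this fails in atypical blocks, where the homological algebra resembles that of a finite group in positive characteristic. For groups, the work of Carlson and of Avrunin and Scott \cite{Ca,AvS} expresses the growth of the minimal projective resolution of an arbitrary module through rank varieties for elementary abelian subgroups. In this paper we prove the corresponding theorem for category $\cO$.

The {\em complexity} $c_{\cO}(M)$ of $M\in\cO$ is the polynomial rate of growth of the number $b_j(M)$ of indecomposable summands in the $j$th term of its minimal projective resolution. Coulembier and Serganova introduced it in \cite{CS} and bounded it by $\dim\fg_{\ob}$. Lai, Nakano and Wilbert \cite{LNW} extended this bound to parabolic categories for quasi-reductive superalgebras. For $\gl(m|n)$ with the distinguished Borel subalgebra, Zhao \cite{Zh} proved Conjecture~7.15 of \cite{CS}: Verma modules and simple modules of atypicality $k$ have complexity $k$ and $2k$. In the finite dimensional category, Boe, Kujawa and Nakano \cite{BKN} had obtained these values for Kac modules and simple modules, and had matched them with support varieties for a detecting subalgebra. These computations concern particular modules and rely on Kazhdan--Lusztig theory.

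The {\em associated variety} $X_M$ of \cite{DS} consists of the odd $x$ with $[x,x]=0$ which have non-zero homology on $M$. For $\gl(m|n)$ it is trivial precisely when $c_{\cO}(M)=0$, by Theorem~4.1 of \cite{CS}. The problem of extending this to a general relation between the two invariants is raised in the introduction and in Section~7.4 of that paper.

To solve it, we allow odd elements whose square is a non-zero element of the Cartan subalgebra. For a set $S$ of linearly independent, mutually orthogonal isotropic roots, put $V_S=\bigoplus_{\beta\in S}(\fg_\beta\oplus\fg_{-\beta})$. For $x\in V_S$, let $\DS_xM$ be the homology of $x$ on the kernel of $[x,x]$ in $M$. Our main result, Theorem~\ref{main}, states that
\[
c_{\cO}(M)\;=\;\max_S\;\dim\overline{\{x\in V_S\mid \DS_xM\neq0\}}
\]
for {\em every} non-zero $M\in\cO$ and every $\fg$ in the list \eqref{list}. If this number $d$ is positive, then $b_j(M)$ lies between two positive multiples of $j^{d-1}$. There is no integrality assumption, and the proof uses no knowledge of the irreducible characters.

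It follows that $r\le c_{\cO}(M)\le 2r$, where $r$ is the maximal rank of an element of $X_M$, and that $c_{\cO}(M)=r$ if $M$ has a Verma flag. We obtain the complexity of Verma modules for all these algebras and all Borel subalgebras, and we recover the atypicality of a block as half of its maximal complexity. We do not prove that every simple module attains this maximum outside type $A$. The theorem turns that question into the non-vanishing of Duflo--Serganova functors.

There are two main difficulties. First, the modules are infinite dimensional, so the condition $\DS_xM\ne0$ is not closed in $x$. We show that twisting functors move this locus by the Weyl group, and deduce that the union of its Weyl group translates is closed. Second, $b_j(M)$ is a sum over infinitely many simple modules. We sort these by the way their highest weights tend to infinity. Each direction determines a Levi subalgebra, and a contraction of $\fg$ allows us to replace the simple modules by twists of modules coinduced from it. The extensions with such a family form a finitely generated module over a ring of invariants, whose support we control.

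Section~\ref{secpre} fixes notation. Section~\ref{secrank} treats the rank variety and Section~\ref{seclevi} the extensions over a Levi subalgebra. The main theorem is proved in Section~\ref{secmain} and applied in Section~\ref{secapp}. The appendix gives a counterexample to the hereditary property proposed in Remark~5.7 of \cite{CS}.

\section{Preliminaries}\label{secpre}

\subsection{Basic classical Lie superalgebras}
We work over $\C$, and $\fg$ is one of
\begin{equation}\label{list}
\gl(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;\alpha),\quad G(3),\quad F(4).
\end{equation}
Our general reference is \cite{Mu}. Fix an arbitrary Borel subalgebra $\fb=\fh\oplus\fn$, with roots $\Delta\supset\Delta^+=\Delta^+_{\oa}\cup\Delta^+_{\ob}$, Weyl vector $\rho$ and Weyl group $W$. Let $T\subset B_{\oa}\subset G_{\oa}$ be groups corresponding to $\fh\subset\fb_{\oa}\subset\fg_{\oa}$, and let $\dot w\in G_{\oa}$ represent $w\in W$. We fix a non-degenerate invariant form and root vectors $e_\gamma$. The element $h_\gamma\in\fh$ is defined by $\mu(h_\gamma)=(\mu,\gamma)$. For odd $x$ we write $x^2=\frac12[x,x]$.

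An {\em iso-set} is a set $S$ of linearly independent, mutually orthogonal isotropic roots. The following facts can be read off from the root systems, see also the proof of Theorem~5.1 in \cite{CS}.
\begin{enumerate}[(R1)]
\item If $\alpha$ is an even root and $\beta$ an isotropic root, then at most one of $\beta\pm\alpha$ is a root. If $\alpha\perp\beta$, neither is.
\item The only roots in the span of an iso-set $S$ are those in $\pm S$.
\item An even root $\alpha$ is non-orthogonal to at most two elements of $S$. If there are two, then they and $\alpha$ are roots of a subalgebra $\mathfrak{sl}(2|2)$ which commutes with $\fg_{\pm\beta}$ for the other $\beta\in S$.
\end{enumerate}
Put $V_S=\bigoplus_{\beta\in S}(\fg_\beta\oplus\fg_{-\beta})$, $\fh_S=\sum_{\beta\in S}\C h_\beta$ and $V=\bigcup_SV_S$. For $x\in V_S$ we have $x^2\in\fh_S$ and $[\fh_S,x]=0$. The open subset $V_S^\circ\subset V_S$ consists of the elements with non-zero component in $\fg_\beta\oplus\fg_{-\beta}$ for every $\beta\in S$.

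A {\em Levi subalgebra} $\fl$ is the sum of $\fh$ and the root spaces for a set $\Delta_\fl$ which is the intersection of $\Delta$ with a subspace. Its Dynkin diagram is a subdiagram of one for $\fg$. An example is $\fl_S=\fh\oplus V_S$. We put
\[
\Xi_\fl=\{\chi\in\Z\Delta_\fl\mid \chi\perp\Delta_\fl\}.
\]
Any weight $\chi\perp\Delta_\fl$ defines a one dimensional $\fl$-module $\C_\chi$.

\subsection{BGG category $\cO$}
We write $\cO$, $\cO^0$ and $\cO(\fl)$ for the BGG categories of $\fg$, $\fg_{\oa}$ and $\fl$ determined by $\fb_{\oa}$. Morphisms of both parities are counted in $\Hom$ and $\Ext$, and simple modules are counted up to parity. The Verma module $M(\lambda)$ has simple top $L(\lambda)$. The atypicality of $\lambda$ is the maximal size of an iso-set orthogonal to $\lambda+\rho$, and it depends only on the central character. The weights $\lambda+\rho$ with a given central character form a finite union of affine spaces $\nu+\C S$, with $S$ an iso-set orthogonal to $\nu$, see Chapter~13 of \cite{Mu}.

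We have $b_j(M)=\sum_\lambda\dim\Ext^j_{\cO}(M,L(\lambda))$, and $c_{\cO}(M)$ is the least integer $c\ge0$ with $b_j(M)=O(j^{c-1})$. In $\cO^0$, the lengths of Verma modules and of Verma flags of indecomposable projective modules are uniformly bounded. By induction to $\fg$, the indecomposable projective modules in $\cO$ have bounded length as well. Hence there is a constant $C$ with
\begin{equation}\label{step}
b_{j+1}(M)\le C\,b_j(M)\qquad (M\in\cO,\ j\ge0).
\end{equation}
Extensions are given by relative cohomology:
\begin{equation}\label{relcoh}
\Ext^\bullet_{\cO(\fl)}(M,N)\simeq H^\bullet(\fl,\fh;\Hom_\C(M,N)).
\end{equation}
See \cite{CM2}. The statement for $\fl$ follows from the one for $\fl_{\oa}$, because the latter shows that modules induced from projective modules are acyclic for the right-hand side.

An $\R$-linear map $\psi:\fh^\ast\to\R$ is {\em dominant} if it is non-negative on $\Delta^+_{\oa}$. Its sign gives a decomposition $\fg=\fu^-\oplus\fl\oplus\fu$. For $K\in\cO(\fl)$, let $\nabla(K)\in\cO$ be the $\fh$-finite part of the module coinduced from $\fl\oplus\fu^-$. It is dual to a parabolically induced module, and it has simple socle if $K$ is simple. For a coset $\zeta\in\fh^\ast/\Z\Delta_\fl$, a subscript $\zeta$ denotes the sum of the weight spaces with weight in $\zeta$. For a bounded complex $M$ in $\cO$ put
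\[
J_\zeta M=(\Lambda^\bullet\fu^-\otimes M)_\zeta,
\]
a summand of the complex computing $\fu^-$-homology. Since $\psi$ is bounded above on the weights of $M$, this is a bounded complex in $\cO(\fl)$. The exact functor $\nabla$ is right adjoint to taking $\fu^-$-coinvariants, and projective modules are $U(\fu^-)$-free. So if $K$ has weights in $\zeta$, then
\begin{equation}\label{adj}
\Ext^\bullet_{\cO}(M,\nabla(K))\simeq\Ext^\bullet_{\cO(\fl)}(J_\zeta M,K).
\end{equation}

\subsection{Twisting functors}
Let $s$ be the reflection in a simple root $\alpha$ of $\Delta^+_{\oa}$, let $f=e_{-\alpha}$, and let $M_f$ be the Ore localisation of $M$ at $f$. The derived twisting functor $\bT_s$ sends $M$ to the cone of $M\to M_f$, with the action twisted by $\dot s$. It is an auto-equivalence of $D^b(\cO)$ which preserves generalised central characters and commutes with restriction to $\fg_{\oa}$, see Lemmata~5.1 and~5.4 and Proposition~5.11 of \cite{CM1}. Its inverse $\bG_s$ therefore has the same properties. On $\cO^0$ we have the following.
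\begin{enumerate}[(T1)]
\item The functor $\bG_s$ is conjugate to $\bT_s$ by the duality. This is tensor-hom adjunction for the bimodule $U(\fg_{\oa})_f/U(\fg_{\oa})$, and it holds for arbitrary weights; cf.\ Theorem~4.1 of \cite{AS}.
\item The twist of a Verma module is a module with the character of the reflected Verma module. Hence $\ch\bG_sM=\ch\bT_sM=-s(\ch M)$, as rational functions. Moreover, for $L$ simple, $\bG_sL$ has cohomology only in degrees $0$ and $1$, of uniformly bounded length.
\item Let $w=s_1\cdots s_r$ be reduced, and let $\fn_w$ be spanned by the $e_{-\alpha}$ with $\alpha\in\Delta_{\oa}^+$ and $w\alpha<0$. Up to a twist by $\dot w$, the functor $\bT_{s_1}\cdots\bT_{s_r}$ is the derived tensor product with the semiregular bimodule $U(\fn_w)^\ast\otimes_{U(\fn_w)}U(\fg_{\oa})$. In particular it sends $U(\fn_w)$-free modules to modules.
\end{enumerate}
For (T2) and (T3) see Section~6 of \cite{AL} and Section~2 of \cite{AS}.

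\section{The rank variety and twisting functors}\label{secrank}

\subsection{Definition and basic properties}
Let $x$ be an odd element of a Levi subalgebra $\fl$, with $x^2\in\fh$. Let $(M,\partial)$ be a bounded complex of weight modules over $\fl$. With the usual sign rule, $D_x=x+\partial$ is an odd operator on the total space of $M$, and $D_x^2=x^2$ is diagonalisable. We define $\DS_xM$ as the homology of $D_x$ on $\ker x^2$. For modules this is the Duflo--Serganova functor, in the generality of \cite{GHSS}.

Short exact sequences give exact hexagons, so $\DS_x$ is defined on the bounded derived category. We have $\DS_xM=0$ if and only if $D_x\sigma+\sigma D_x=1$ for some linear map $\sigma$. Therefore vanishing passes to direct summands and to tensor products with other weight modules. For a complex in $\cO(\fl)$, it is also preserved when $x$ is conjugated by an element of $T\exp(\fn_{\oa}\cap\fl)$ which fixes $x^2$. Finally,
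\begin{equation}\label{hS}
\fh_S\ \text{acts by zero on}\ \DS_xM\quad\text{if}\ x\in V_S^\circ,
\end{equation}
because $\fh_S=[x,V_S]$.

\begin{definition}
For a complex $M$ as above put $V(M)=\{x\in V\cap\fl\mid\DS_xM\ne0\}$. The {\em rank variety} of $M\in D^b(\cO)$ is $\cV(M)=\bigcup_{w\in W}wV(M)$.
\end{definition}

These sets are $T$-stable cones, so the translates do not depend on the representatives $\dot w$.

\begin{theorem}\label{thmrank}
Let $M\in D^b(\cO)$.
\begin{enumerate}[$(i)$]
\item For every simple reflection $s$ we have $V(\bT_sM)\cup V(M)=V(M)\cup sV(M)$.
\item The set $\cV(M)$ is Zariski closed.
\end{enumerate}
\end{theorem}

We start with a substitute for semicontinuity. It combines Dixmier's countability argument with the argument for periodic flat modules in \cite{BG}.

\begin{lemma}\label{null}
Let $B$ be a finitely generated commutative $\C$-algebra, and let $P$ be a $\Z/2$-graded free $B$-module of countable rank. Let $D$ be an odd endomorphism of $P$ with $D^2=\omega\in B$. Assume that $\omega=0$ or that $B$ is a domain. If $P/IP$ is acyclic for each maximal ideal $I\ni\omega$, then $D\sigma+\sigma D=1$ for some odd $B$-linear map $\sigma$.
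\end{lemma}
\begin{proof}
Let $\omega=0$. Suppose that $P/IP$ has non-zero homology for some ideal $I$, and take $I$ maximal with this property. A prime filtration of $B/I$ shows that $I$ is prime. Every $b\notin I$ acts invertibly on the homology, since $P/(I,b)P$ is acyclic. So the homology is a vector space over the fraction field of $B/I$. It has countable dimension over $\C$, which forces $B/I=\C$, a contradiction.

Thus $P\otimes_BN$ is acyclic for every $B$-module $N$, and the two modules of cycles in $P$ are flat. They are countably presented, so they have projective dimension at most one, see \cite{Je}. Each is a syzygy of the other, so both are projective and $P$ is contractible.

Now let $\omega\ne0$. Lift a contraction of $P/\omega P$ to an odd map $\sigma$ on $P$. Then $D\sigma+\sigma D=1+\omega\tau$, where $\tau$ commutes with $D$ because $\omega$ is not a zero divisor. The map $\sigma-\frac12D\tau$ is as required.
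\end{proof}

\subsection{A simple reflection}
\begin{proof}[Proof of Theorem \ref{thmrank}$(i)$]
Let $e,f$ belong to an $\mathfrak{sl}(2)$-triple for the root $\alpha$ of $s$. Let $\Gamma M$ be the cone of $M\to M_f$ shifted by $-1$, so that $V(\bT_sM)=sV(\Gamma M)$. It suffices to show, for $x\in V_S^\circ$, that
\begin{equation}\label{claim}
\DS_{\dot sx}M=0\quad\Longrightarrow\quad \DS_x\Gamma M\simeq\DS_xM
\end{equation}
as vector spaces.

Put $a=\alpha(x^2)$ and $x(t)=\exp(t\ad f)x$. Then $x(t)$ commutes with $\partial_t-f$, and $x(t)^2=x^2+atf$. For a bounded complex $K$ of weight modules, let $\Omega K=\C[t,dt]\otimes K$ be the space of $K$-valued polynomial differential forms on the line. Equip it with the odd operator
\[
D=dt\,(\partial_t-f)+(x(t)+\partial)+at\,\iota,
\]
where $\iota$ is contraction with $\partial_t$. Then $D^2=x^2+a(t\partial_t+dt\,\iota)$ is diagonalisable, and homology is taken on its kernel. Evaluation at $t=0$, $dt=0$ maps $(\Omega K,D)$ onto $(K,D_x)$. Denote the kernel by $\Omega'K$.

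We will use the following observation for subquotients of such spaces. If the component of $D$ which raises the degree of forms is bijective, or if the one which lowers it is, then the homology vanishes. Indeed, the inverse $\sigma$ commutes with $D^2$, and $D\sigma+\sigma D$ is unipotent.

The operator $\partial_t-f$ is bijective on $\C[t]\otimes M_f$. Hence $H(\Omega\Gamma M)\simeq H(\Omega M)$. If $f$ is locally nilpotent on a module $K$, then conjugation by $\exp(tf)$ shows that $\partial_t-f:t\C[t]\otimes K\to\C[t]\otimes K$ is bijective, so $H(\Omega'K)=0$. This applies to the cohomology modules of $\Gamma M$. Since $\Omega'$ is exact, $H(\Omega'\Gamma M)=0$. We conclude that
\[
\DS_x\Gamma M\simeq H(\Omega M).
\]
If $a\ne0$, then $at\,\iota$ is a bijection between the two parts of $\Omega'M$, and \eqref{claim} follows.

Now let $a=0$. Let $\fv$ be the span of the positive even root spaces other than $\fg_\alpha$. We claim that $x$ commutes with an $\fh_S$-eigenvector lying in $f+\fv$ or in $e+\fv$.

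If $\alpha\perp S$, both $e$ and $f$ commute with $x$, by (R1). If exactly one $\beta\in S$ is non-orthogonal to $\alpha$, then $a=0$ means that the component of $x$ in $\fg_\beta\oplus\fg_{-\beta}$ is a root vector. By (R1) either $e$ or $f$ commutes with $x$. By (R3), the remaining case takes place in $\mathfrak{sl}(2|2)$, with matrix indices $1,2,\bar1,\bar2$, where
\[
e=E_{12},\qquad f=E_{21},\qquad x=\sum_{i=1,2}(p_iE_{i\bar i}+q_iE_{\bar ii}),\qquad p_1q_1=p_2q_2.
\]
If $(p_1,q_2)=0$ then $f$ commutes with $x$, and if $(p_2,q_1)=0$ then $e$ does. Otherwise $(p_1,q_2)=\tau(p_2,q_1)$ with $\tau\ne0$. Then $E_{21}+\tau E_{\bar2\bar1}$ and $E_{12}+\tau^{-1}E_{\bar1\bar2}$ are $\fh_S$-eigenvectors which commute with $x$. One of $E_{\bar2\bar1},E_{\bar1\bar2}$ lies in $\fv$, which proves the claim.

{\em Case 1: the eigenvector is $\tilde f\in f+\fv$.} The product $\exp(tf)\exp(-t\tilde f)$ lies in $\exp(\fv[t])$ and therefore acts on $\Omega M$. Conjugation by it turns $D$ into $dt\,(\partial_t-\tilde f)+D_x$. So $H(\Omega M)$ is an extension of the kernel and cokernel of $\partial_t-\tilde f$ on $\C[t]\otimes\DS_xM$. If $\alpha\perp S$, then $\dot sx=x$, and both spaces in \eqref{claim} vanish. Otherwise $\tilde f$ has non-zero $\fh_S$-weight, so it acts by zero on $\DS_xM$, by \eqref{hS}. Then $H(\Omega M)\simeq\DS_xM$, even without the hypothesis in \eqref{claim}.

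{\em Case 2: the eigenvector is $\tilde e\in e+\fv$.} For $t\ne0$, a computation in $SL_2$, which normalises $\fv$, gives
\[
x(t)=\exp(tf)\exp(-t^{-1}\tilde e)\cdot x\ \in\ B_{\oa}\,\dot sx.
\]
Conjugating a contraction for $\dot sx$ shows that $\DS_{x(t)}M=0$ for all $t\neq0$. By Lemma~\ref{null}, the operator $x(t)+\partial$ is acyclic on $\C[t^{\pm1}]\otimes\ker x^2$. Hence $\Omega M[t^{-1}]$ has zero homology, and $H(\Omega M)$ is isomorphic to the homology of $Q=\Omega M[t^{-1}]/\Omega M$. Now $t^{-1}dt\otimes M\subset Q$ is a copy of $(M,D_x)$, and on the quotient $\partial_t-f$ is bijective. So $H(Q)\simeq\DS_xM$.
\end{proof}

\subsection{Closedness}
We call an iso-set $S$ {\em adapted} if there are dominant maps $\varphi,\psi:\fh^\ast\to\R$ such that $\varphi$ factors through $\fh_S^\ast$ and
\[
\Delta\cap\ker\varphi=\Delta\cap S^\perp,\qquad\Delta\cap\ker\psi=\pm S.
\]
Every iso-set is $W$-conjugate to an adapted one. Indeed, choose $\varphi$ generically, let $\psi$ be a small generic perturbation of $\varphi$ which vanishes on $S$, and conjugate so that $\psi$ becomes dominant.

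\begin{lemma}\label{closed}
If $S$ is adapted and $M\in D^b(\cO)$, then the closure of $V(M)\cap V_S^\circ$ is contained in $V(M)$.
\end{lemma}
\begin{proof}
Let $\fm$ be the centraliser of $\fh_S$ in $\fg_{\oa}$. By (R1), $\fm'=[\fm,\fm]$ commutes with $V_S$. Since $\varphi$ is dominant, the terms of $M^{\fh_S}$ lie in category $\cO$ for $\fm$. They therefore have finite length over $\fm'$, and finite dimensional weight spaces for $\fh\cap\fm'$. Let $F$ be the sum of those weight spaces which correspond to highest weights of $\fm'$-composition factors of the total space of $M^{\fh_S}$. It is a finite dimensional direct summand of $M$, as a complex of $\fl_S$-modules.

For $x\in V_S^\circ$, \eqref{hS} shows that $\DS_xM$ is an $\fm'$-subquotient of $M^{\fh_S}$. So it is non-zero only if $\DS_xF\ne0$. Thus $V(M)\cap V_S^\circ\subset V(F)\subset V(M)$. The set $V(F)$ is closed, because $D_x^2=0$ on $F$ for all $x\in V_S$.
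\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrank}$(ii)$]
Let $M'$ run over the finitely many complexes $\bT_{s_1}\cdots\bT_{s_r}M$ with $0\le r\le|\Delta^+_{\oa}|$. Part $(i)$ gives $\cV(M)=\bigcup_{M'}V(M')$. With Lemma~\ref{closed} we obtain
\begin{equation}\label{union}
\cV(M)=\bigcup_{w\in W}\ \bigcup_{M'}\ \bigcup_{S\ \mathrm{adapted}}w\,\overline{V(M')\cap V_S^\circ},
\end{equation}
which is a finite union of closed sets.
\end{proof}

\section{Extensions over a Levi subalgebra}\label{seclevi}

In this section we fix a Levi subalgebra $\fl$, a bounded complex $J$ in $\cO(\fl)$ and a module $K\in\cO(\fl)$. We assume that all their weights lie in one coset of $\Z\Delta_\fl$, and put
\[
E^\bullet=\bigoplus_{\chi\in\Xi_\fl}\Ext^\bullet_{\cO(\fl)}(J,K\otimes\C_\chi).
\]
Let $A=\C[\fl_{\ob}]$ be the ordinary polynomial ring, graded by degree and by weight. The elements of $\Xi_\fl$ are characters of the connected reductive group of automorphisms of $\fl$ with Lie algebra $\ad\fl_{\oa}$. Let $G'$ be their common kernel and put $R=A^{G'}$. The elements of $R$ are relative cocycles with values in $\bigoplus_\chi\C_\chi$. So $E^\bullet$ is a graded $R$-module, by \eqref{relcoh}.

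\begin{theorem}\label{thmlevi}
The $R$-module $E^\bullet$ is finitely generated. If the closure of $V(J)$ has dimension at most $d$, then $\dim E^j=O(j^{d-1})$.
\end{theorem}

For finite generation over the cohomology ring when the first argument is finite dimensional, see Theorem~B of \cite{LNW}. We prove the theorem in three steps.

\begin{lemma}\label{fingen}
The $R$-module $E^\bullet$ is finitely generated.
\end{lemma}
\begin{proof}
Since $R$ is Noetherian, long exact sequences reduce us to the case where $J$ is a module. If $J$ is projective then $E^\bullet$ is finite dimensional, as one sees from the central characters of $\fl_{\oa}$. So we may replace $J$ by a syzygy and assume that it is projective in category $\cO$ for $\fl_{\oa}$.

Let $Y$ be the $\ad\fl_{\oa}$-finite part of $\Hom_\C(J,K)$. The Hochschild--Serre spectral sequence for $\fl_{\oa}\subset\fl$ now collapses. It identifies $E^\bullet$ with the cohomology of the complex $(A\otimes Y)^{G'}$ of equivariant polynomial maps $\phi:\fl_{\ob}\to Y$, whose differential sends $\phi$ to $x\mapsto[x,\phi(x)]$.

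The $U(\fl)$-bimodule $Y$ is finitely generated over $U(\fl_{\oa})$, see Kapitel~6 of \cite{Ja}. Filter $U(\fl)$ by placing $\fl_{\ob}$ in degree $1$ and $\fl_{\oa}$ in degree $2$. Choose a finite dimensional, $\Z/2$-graded, $\ad\fl_{\oa}$-stable generating subspace $Y_0$, and put $Y_n=\sum_{a+b=n}U_aY_0U_b$. The left and right actions of $\fl_{\oa}$ on $\gr Y$ agree, and $\gr Y$ is finitely generated over $\C[\fl_{\oa}^\ast]$. We identify $\fl_{\oa}^\ast$ with $\fl_{\oa}$. As $Y$ is killed by an ideal of finite codimension in the centre of $U(\fl_{\oa})$, the support of $\gr Y$ consists of nilpotent elements of $[\fl_{\oa},\fl_{\oa}]$.

Filter the complex by the subcomplexes $\bigoplus_j(A_j\otimes Y_{n+j})^{G'}$. In each degree this filtration is exhaustive and bounded below. The associated graded differential $\bar\partial$ is defined on all of $A\otimes\gr Y$. There it has square zero and is linear over $A'=\C[\fl_{\ob}\times\fl_{\oa}]$. Its cohomology $\cH$ is thus a finitely generated $A'$-module. For $z\in\fl_{\ob}$, the anticommutator of $\bar\partial$ with left multiplication by $z$ is multiplication by the function $(x,\xi)\mapsto([x,z],\xi)$. Hence $\cH$ is supported on the pairs $(x,\xi)$ with $\xi$ nilpotent and $[\xi,x]=0$.

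For such a pair, take a Jacobson--Morozov cocharacter of $G'$ for $\xi$. It contracts $\xi$ to $0$, and it has non-negative weights on the centraliser of $\xi$. So $(x,\xi)$ and $(x,0)$ have the same limit under this cocharacter, and every $G'$-invariant function takes the same value at both points. It follows that $(A'/\mathrm{Ann}\,\cH)^{G'}$ is finite over $R$. Therefore $\cH^{G'}$ is finitely generated over $R$. So is its subquotient $\gr E^\bullet$, and hence so is $E^\bullet$.
\end{proof}

Theorem~5.1 of \cite{CS} states in particular that, for the algebras \eqref{list}, every odd element of square zero is $B_{\oa}$-conjugate to $x_S=\sum_{\beta\in S}e_\beta$ for an iso-set $S$. We need the following extension.

\begin{lemma}\label{orbits}
Every $x\in\fl_{\ob}$ with $x^2\in\fh$ is conjugate to an element of $V\cap\fl$ by an element of $\exp(\fn_{\oa}\cap\fl)$ which fixes $x^2$.
\end{lemma}
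\begin{proof}
The centraliser $\fm$ of $x^2$ in $\fl$ is a Levi subalgebra containing $x$. Its root vectors generate a direct sum of ideals $\fm_i$, one for each component of its Dynkin diagram. Each is a simple Lie algebra, a simple algebra from \eqref{list}, or $\mathfrak{sl}(r|r)$ with $r\ge1$. Write $x=\sum x_i$ accordingly. Then $x_i^2$ is central in $\fm_i$, and we can treat the summands separately.

If $x_i^2=0$, we apply the result just quoted to $\fm_i$ or to $\gl(r|r)$. Otherwise $\fm_i=\mathfrak{sl}(r|r)$, and the two odd blocks of $x_i$ are $g$ and $cg^{-1}$, with $g\in GL_r$ and $c\neq0$. The Bruhat decomposition allows us to make $g$ a monomial matrix, and then $x_i\in V$.
\end{proof}

\begin{lemma}\label{support}
Let $p\in R$ be homogeneous for degree and weight. If $p$ vanishes on $V(J)$, then $E^\bullet[p^{-1}]=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{orbits}, we have $\DS_xJ=0$ for all $x\in\fl_{\ob}$ with $x^2\in\fh$ and $p(x)\ne0$.

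For an $A$-module $F=\bigoplus_jF_j$, graded by degree and by weight, put
\[
\langle F\rangle=\bigoplus_{\chi\in\Xi_\fl}\bigoplus_j\Hom_\fh(J,F_j\otimes K\otimes\C_\chi).
\]
This is an exact functor of $F$. Let $\Lambda$ be the exterior algebra of $(\fl_{\oa}/\fh)^\ast$, and let $\mathbf x\in A\otimes\fl_{\ob}$ be the tautological element. The relative cochain complex computing $E^\bullet$ is $\langle A\otimes\Lambda\rangle$. Its differential is a sum $\partial_++\partial_0+\partial_-$ of terms which change the exterior degree by $1$, $0$ and $-1$. Up to signs,
\begin{itemize}
\item $\partial_+$ is the Chevalley--Eilenberg differential for $(\fl_{\oa},\fh)$;
\item $\partial_0\phi=\mathbf x\phi-(-1)^{|\phi|}\phi D_{\mathbf x}$, a formula which makes sense on every $\langle F\rangle$;
\item $\partial_-$ is contraction with the image of $\mathbf x^2$ in $A\otimes\fl_{\oa}/\fh$.
\end{itemize}
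The same formulae define a differential on $\langle A[p^{-1}]\otimes\Lambda\rangle$.

The natural map $\langle A\otimes\Lambda\rangle[p^{-1}]\to\langle A[p^{-1}]\otimes\Lambda\rangle$ is a quasi-isomorphism. To see this, filter by polynomial degree, which gives a finite filtration in each total degree. The assertion then reduces to the fact that $\Ext_{(\fl_{\oa},\fh)}(J,-)$ commutes with filtered colimits. This holds because $J$ has a resolution by finitely generated projective weight modules over $\fl_{\oa}$.

It remains to show that $\langle A[p^{-1}]\otimes\Lambda\rangle$ is acyclic. Filter it by the sum of the exterior degree and the total degree. This filtration is again finite in each total degree, and the leading term of the differential is $\partial_-$. The next page is $(\langle\cH[p^{-1}]\rangle,\partial_0)$, where $\cH$ is now the homology of the Koszul complex $(A\otimes\Lambda,\partial_-)$. The $A$-module $\cH$ is finitely generated and supported on $\{x\mid x^2\in\fh\}$. Choose a graded prime filtration of $\cH$. It suffices to prove that $(\langle F\rangle,\partial_0)$ is acyclic when $F$ is a non-zero localised subquotient of this filtration. Such an $F$ is a shift of a graded domain $B=(A/\mathfrak p)[p^{-1}]$, and $\mathbf x^2\in B\otimes\fh$.

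Let $\Phi$ be the set of odd roots $\gamma$ for which the coordinate $\mathbf x_\gamma\in B$ is non-zero. From $[\mathbf x^2,\mathbf x]=0$ we get $\gamma(\mathbf x^2)=0$ for $\gamma\in\Phi$. Decompose $B\otimes J$ according to the cosets of $\Z\Phi$ in the weights of $J$. The operator $D_{\mathbf x}$ preserves each summand, and its square acts there by an element of $B$. By the first sentence of the proof, Lemma~\ref{null} applies to each summand. We obtain a $B$-linear map $\sigma$ on $B\otimes J$ with $D_{\mathbf x}\sigma+\sigma D_{\mathbf x}=1$. Passing to a homogeneous component, we may assume that $\sigma$ has weight zero and total degree $-1$. Precomposition with $\sigma$, with the appropriate sign, contracts $\langle F\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlevi}]
The ideal $I\subset R$ of functions vanishing on $V(J)$ is homogeneous for degree and weight. By Lemmata~\ref{fingen} and~\ref{support}, $E^\bullet$ is finitely generated and killed by a power of $I$. It thus has a finite filtration by finitely generated graded $R/I$-modules. Finally, $R/I$ is a graded subring of the coordinate ring of $\overline{V(J)}$, so its Hilbert function is $O(j^{d-1})$.
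\end{proof}

\section{Complexity and the rank variety}\label{secmain}

\begin{theorem}\label{main}
Let $\fg$ be in the list \eqref{list} and let $M\in\cO$ be non-zero. Then
\[
c_{\cO}(M)=\dim\cV(M).
\]
If this number $d$ is positive, there are constants $C_1,C_2>0$ such that
\[
C_1\,j^{d-1}\le b_j(M)\le C_2\,j^{d-1}\qquad\text{for all }j\ge1.
\]
\end{theorem}

Since $\cV(M)$ is closed and is a finite union of translates of $V(M)$, this is the formula in the introduction. For the rest of the section we fix $M$ and put $d=\dim\cV(M)$.

\subsection{The lower bound}
For an adapted iso-set $S$, we define $\nabla$ and $J_\zeta$ by the corresponding map $\psi$, with Levi subalgebra $\fl_S$.

\begin{lemma}\label{detect}
Let $S$ be adapted and $M'\in D^b(\cO)$. Let $Z\subset V(M')$ be a closed irreducible subset of $V_S$ which meets $V_S^\circ$. Then there is a coset $\zeta$ of $\Z S$, orthogonal to $S$, such that
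\[
\bigoplus_{\chi\in\zeta}\Ext^\bullet_{\cO}(M',\nabla(\C_\chi))
\]
is a finitely generated graded $\C[V_S]$-module whose support contains $Z$.
\end{lemma}
\begin{proof}
As $\psi$ is strictly positive on $\Delta^+_{\oa}$, the sum of the weight spaces of $M'$ on which $\psi$ exceeds a given number is finite dimensional. In particular each complex $J_\zeta M'$ is finite dimensional.

Take $x\in Z\cap V_S^\circ$. Among the cosets $\zeta$ with $\DS_x(M'_\zeta)\ne0$, choose one with $\psi(\zeta)$ maximal. It is orthogonal to $S$, by \eqref{hS}. For $i>0$, the complex $(\Lambda^i\fu^-\otimes M')_\zeta$ is a sum of tensor products of $\fl_S$-modules with complexes $M'_{\zeta'}$, where $\psi(\zeta')>\psi(\zeta)$. So it is killed by $\DS_x$. Therefore $\DS_xJ_\zeta M'\simeq\DS_x(M'_\zeta)\ne0$.

Thus $Z\cap V_S^\circ$ is covered by countably many closed sets $V(J_\zeta M')$ with $\zeta\perp S$. One of them contains $Z$. For this $\zeta$, equations \eqref{adj} and \eqref{relcoh} identify the sum in the statement with the cohomology of $\C[V_S]\otimes(J_\zeta M')^\ast$, where the differential at $x$ is the transpose of $D_x$. An acyclic two-periodic complex of finitely generated free modules over a regular local ring is split. Hence the support of the cohomology contains $V(J_\zeta M')$, as in the theory of rank varieties for exterior algebras \cite{AAH}.
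\end{proof}

\begin{proposition}\label{lower}
If $d>0$, there is $C_1>0$ with $b_j(M)\ge C_1j^{d-1}$ for all $j\ge1$.
\end{proposition}
\begin{proof}
By \eqref{union} and Lemma~\ref{closed}, we can apply Lemma~\ref{detect} to some $M'=\bT_{s_1}\cdots\bT_{s_r}M$ and some $Z$ of dimension $d$. Put $Q_\chi=\bG_{s_r}\cdots\bG_{s_1}\nabla(\C_\chi)$. Then there is $c>0$ such that
\[
\sum_{\chi\in\zeta}\dim\Ext^j_{\cO}(M,Q_\chi)\ge c\,j^{d-1}\qquad(j\gg0).
\]
The character of $\nabla(\C_\chi)$ is a sum of characters of Verma modules for $\fg_{\oa}$ with highest weights $\chi+\kappa$, where $\kappa$ runs over a fixed finite multiset. By (T2), the cohomology of $Q_\chi$ lies in degrees $0,\dots,r$ and has length bounded independently of $\chi$. Its central characters for $\fg_{\oa}$ are among those of the weights $\chi+\kappa$. So each simple $\fg$-module occurs in it for a uniformly bounded number of $\chi$. The displayed sum is therefore at most a constant times $b_{j-r}(M)+\dots+b_j(M)$. The result follows from \eqref{step}.
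\end{proof}

Similar estimates for twisting functors are used for $\gl(m|n)$ in Section~3 of \cite{Zh}.

\subsection{Approximation of simple modules}
Let $\fl$ be any Levi subalgebra. Write $\rho_\fl$ and $L_\fl(\mu)$ for the Weyl vector and the simple highest weight modules defined by $\fb\cap\fl$. Put
\[
\Pi_\fl=\frac{\prod_{\gamma\in\Delta^+_{\ob}\setminus\Delta_\fl}(e^{\gamma/2}+e^{-\gamma/2})}{\prod_{\alpha\in\Delta^+_{\oa}\setminus\Delta_\fl}(e^{\alpha/2}-e^{-\alpha/2})}.
\]
We do not assume that $\fl+\fb$ is a subalgebra.

\begin{proposition}\label{test}
There are indecomposable modules $N_\fl(\lambda)\in\cO$, for $\lambda\in\fh^\ast$, with
\[
\ch N_\fl(\lambda)=\ch L_\fl(\lambda+\rho-\rho_\fl)\cdot\Pi_\fl.
\]
They do not depend on $M$, and for each $\lambda$ they satisfy
\[
\sum_{\chi\in\Xi_\fl}\dim\Ext^j_{\cO}(M,N_\fl(\lambda+\chi))=O(j^{d-1}).
\]
\end{proposition}
\begin{proof}
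Choose an $\R$-linear map $\psi$ with $\Delta\cap\ker\psi=\Delta_\fl$. Let $\fu$ be the sum of the root spaces on which $\psi$ is positive. Let $\rho(\fu)$ be half the supertrace of $\fl$ on $\fu$, which is a character of $\fl$. Take $w=s_1\cdots s_r$ of minimal length such that $\psi\circ w$ is dominant. Then $w$ preserves positivity on the even roots of $\fl'=\dot w^{-1}\fl$. Hence
\[
K=L_\fl(\lambda+\rho-\rho_\fl-\rho(\fu))
\]
is transported by $\dot w^{-1}$ to a simple module $K'\in\cO(\fl')$. Using $\psi\circ w$ to define $\nabla$, we put
\[
N_\fl(\lambda)=\bG_{s_1}\cdots\bG_{s_r}\nabla(K').
\]
This object is indecomposable, since $\nabla(K')$ is. The dual of $\nabla(K')$ is $U(\fn_w)$-free, so $N_\fl(\lambda)$ is a module by (T1) and (T3). Exactly $r$ even roots of $\fu$ are negative, so (T2) gives
\[
\ch N_\fl(\lambda)=(-1)^rw(\ch\nabla(K'))=\ch K\cdot e^{\rho(\fu)}\,\Pi_\fl,
\]
as required.

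Put $M'=\bT_{s_r}\cdots\bT_{s_1}M$, and let $\zeta$ be the coset containing the weights of $K'$. By \eqref{adj},
\[
\Ext^j_{\cO}(M,N_\fl(\lambda+\chi))\simeq\Ext^j_{\cO(\fl')}(J_\zeta M',K'\otimes\C_{w^{-1}\chi}).
\]
The complex $J_\zeta M'$ has a finite filtration whose quotients are summands of tensor products of $M'$ with finite dimensional $\fl'$-modules. So $V(J_\zeta M')\subset V(M')$. By Theorem~\ref{thmrank}, this lies in the closed set $\cV(M)$. Now apply Theorem~\ref{thmlevi}.
\end{proof}

The character formula shows that $N_\fl(\lambda)$ has highest weight $\lambda$, with multiplicity one. So $L(\lambda)$ occurs exactly once in it. The next lemma is in the spirit of Penkov's work on generic modules \cite{Pe}. We prove it by an In\"on\"u--Wigner contraction.

\begin{lemma}\label{contract}
Fix $\lambda\in\fh^\ast$ and $\eta\in\Z\Delta$. If $\chi\in\Xi_\fl$ and $|(\chi,\gamma)|$ is sufficiently large for all $\gamma\in\Delta\setminus\Delta_\fl$, then the weight $\lambda+\chi-\eta$ has the same multiplicity in $L(\lambda+\chi)$ and in $N_\fl(\lambda+\chi)$.
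\end{lemma}
\begin{proof}
The multiplicity in $N_\fl(\lambda+\chi)$ is independent of $\chi$, and is at least the multiplicity in $L(\lambda+\chi)$. Suppose that the inequality is strict along a sequence of $\chi$ with $|(\chi,\gamma)|\to\infty$ for all $\gamma\notin\Delta_\fl$. We may assume that each $(\chi,\gamma)/|(\chi,\gamma)|$ converges.

The Lie superalgebra $\C\oplus\fg\subset U(\fg)$ is spanned by
\[
1,\qquad h-\chi(h)\ \ (h\in\fh),\qquad e_\gamma\ \ (\gamma\in\Delta_\fl),\qquad \tilde e_\gamma=|(\chi,\gamma)|^{-1/2}e_\gamma\ \ (\gamma\notin\Delta_\fl).
\]
Since $\chi\perp\Delta_\fl$, the second and third families span a copy of $\fl$. Its action on the span $F$ of the $\tilde e_\gamma$ has constant structure constants. If $\gamma+\gamma'\ne0$, the structure constant of $[\tilde e_\gamma,\tilde e_{\gamma'}]$ tends to zero, by the triangle inequality. Finally, $[\tilde e_\gamma,\tilde e_{-\gamma}]$ tends to a non-zero multiple of $1$. So the structure constants converge. The limit is the semidirect product of $\fl$ with the Heisenberg superalgebra of a non-degenerate invariant form on $F$.

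After identifying the central element with the unit, the enveloping algebra of the limit is $U(\fl)\ltimes\mathcal W$, with $\mathcal W$ the Weyl--Clifford algebra of $F$. The action of $\fl$ on $\mathcal W$ is inner, given by symmetrised quadratic elements. So this algebra is isomorphic to $U(\fl)\otimes\mathcal W$. The Fock module of $\mathcal W$, whose vacuum is killed by the positive root vectors, is simple and has character $\Pi_\fl$. Its vacuum has weight $\rho_\fl-\rho$. Hence the simple module with highest weight $\lambda$ for the limit is the tensor product of $L_\fl(\lambda+\rho-\rho_\fl)$ with the Fock module. It has the character of $N_\fl(\lambda)$.

Both before and in the limit, the multiplicity at depth $\eta$ in the simple module is the rank of the Shapovalov matrix in PBW bases. The entries are fixed polynomials in the structure constants, as $h-\chi(h)$ always acts on the highest weight vector by $\lambda(h)$. Lower semicontinuity of the rank gives a contradiction.
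\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{lower}, it remains to show that $b_j(M)=O(j^{d-1})$. We may assume that $M$ lies in one block. Let $\Theta$ be the set of highest weights of the simple modules in that block. Call $\Sigma\subset\Theta$ {\em good} if
\[
\sum_{\lambda\in\Sigma}\dim\Ext^j_{\cO}(M,L(\lambda))=O(j^{d-1}).
\]
Subsets and finite unions of good sets are good. Suppose that $\Theta$ is not good. Then there are ultrafilters on $\Theta$ which contain no good set.

Fix an $\R$-linear map $\hgt:\fh^\ast\to\R$ which is positive on $\Delta^+$. For an ultrafilter $\cU$ on $\Theta$, put
\[
W(\cU)=\{w\in W\mid \hgt(\lambda)-\hgt(w\lambda)\to+\infty\ \text{along }\cU\}.
\]
Choose $\cU$ containing no good set, with $|W(\cU)|$ minimal. We will shrink a set $\Sigma\in\cU$ finitely many times and arrive at a good set.

First, we may assume that $\Sigma+\rho$ lies in one affine space $\nu+\C S$ with $S\perp\nu$. Differences of elements of $\Sigma$ then lie in $\C S\cap\Z\Delta$. This equals $\Z S$, because $S$ is part of a system of simple roots. For a root $\gamma$, the values $(\lambda,\gamma)$ with $\lambda\in\Sigma$ thus lie in a coset of $\sum_{\beta\in S}\Z(\beta,\gamma)$. This subgroup of $\C$ is discrete: either $|S|\le1$, or the form can be normalised to be integral on the roots. Along $\cU$, the function $(\lambda,\gamma)$ is therefore constant or tends to infinity.

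The roots for which it is constant contain $S$ and all roots in their own span. So they are the roots of a Levi subalgebra $\fl$. After shrinking, $\Sigma$ lies in one coset of $\Xi_\fl$, and $|(\lambda,\gamma)|\to\infty$ along $\cU$ for all $\gamma\notin\Delta_\fl$.

For $\lambda\in\Sigma$, the character of $N_\fl(\lambda)$ is an integral combination of characters of Verma modules for $\fg_{\oa}$, with highest weights $\lambda+\kappa$. The finitely many shifts $\kappa$ and the coefficients do not depend on $\lambda$. Hence $N_\fl(\lambda)$ has bounded length. Moreover, its composition factors have highest weights of the form $y\lambda+\kappa$, with $y\in W$ and $\kappa$ in a fixed finite set. After shrinking $\Sigma$, the composition factors other than $L(\lambda)$ are
\[
L(\mu_1(\lambda)),\dots,L(\mu_m(\lambda)),\qquad\mu_i(\lambda)=y_i\lambda+\kappa_i,
\]
where $m$, $y_i$ and $\kappa_i$ do not depend on $\lambda$. Each $\mu_i$ is an injective map $\Sigma\to\Theta$, since $N_\fl(\lambda)$ is indecomposable.

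The difference $\lambda-\mu_i(\lambda)$ is a sum of positive roots. By Lemma~\ref{contract} it is not constant along $\cU$, so its height tends to $+\infty$. Thus $y_i\in W(\cU)$. Let $\cU_i$ be the image of $\cU$ under $\mu_i$. Then $w\mapsto wy_i$ maps $W(\cU_i)$ injectively into $W(\cU)\setminus\{y_i\}$. By minimality, $\cU_i$ contains a good set. After a last shrinking, all the sets $\mu_i(\Sigma)$ are good.

The long exact sequences for a composition series of $N_\fl(\lambda)$ give
\[
\dim\Ext^j_{\cO}(M,L(\lambda))\le\dim\Ext^j_{\cO}(M,N_\fl(\lambda))+\sum_{i=1}^m\sum_{\pm}\dim\Ext^{j\pm1}_{\cO}(M,L(\mu_i(\lambda))).
\]
Summing over $\lambda\in\Sigma$ and using Proposition~\ref{test}, we find that $\Sigma$ is good. This contradiction completes the proof.
\end{proof}

\section{Associated variety and atypicality}\label{secapp}

\subsection{Complexity and the associated variety}
For $0\ne M\in\cO$, let $\rk M$ be the maximal size of an iso-set $S$ with $x_S\in X_M$. By Theorem~5.1 of \cite{CS}, this is the maximal rank of an element of $X_M$.

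\begin{theorem}\label{assoc}
Let $M\in\cO$ be non-zero.
\begin{enumerate}[$(i)$]
\item We have $\rk M\le c_{\cO}(M)\le2\rk M$.
\item The module $M$ has finite projective dimension if and only if $\DS_{e_\beta}M=0$ for every isotropic root $\beta$.
\item If $\Ext^j_{\cO}(M,M)=0$ for $j\gg0$, then $c_{\cO}(M)=\rk M$. This applies to all modules with a Verma flag.
\end{enumerate}
\end{theorem}
\begin{proof}
The $T$-orbit of $x_S$ has dimension $|S|$, which gives the first inequality. Conversely, take $x\in\cV(M)\cap V_S^\circ$. Change signs in $S$ so that $x$ has non-zero component in $\fg_\beta$ for each $\beta\in S$. The closure of $\C^\times Tx$ contains $x_{S'}$ for every $S'\subset S$. By Theorem~\ref{thmrank}$(ii)$, all these elements lie in $\cV(M)$. Hence $|S|\le\rk M$, and $V(M)$ contains a root vector if $x\ne0$. Now $(i)$ and $(ii)$ follow from Theorem~\ref{main}.

For $(iii)$, take $x\in V$ with $x^2\ne0$. Since $x^2$ is semisimple, there is a homogeneous $G_{\oa}$-invariant polynomial $p$ on $\fg_{\ob}$, of positive degree, with $p(x)\ne0$. For large $n$, the relative cocycle $p^n\cdot\mathrm{id}_M$ is the coboundary of a cochain $\phi$. Evaluate this equation at $(x,\dots,x)$. As $[x,x]\in\fh$, we find that $\mathrm{id}_M$ is a multiple of $[x,\phi(x,\dots,x)]$. So $\DS_xM=0$. Thus $V(M)$ is a union of $T$-orbits of elements $x_S$, and $\dim\cV(M)=\rk M$. Finally, $\Ext^j_{\cO}(M(\lambda),M)=H^j(\fn,M)_\lambda$ vanishes for large $j$, for weight reasons.
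\end{proof}

\subsection{Verma modules and blocks}
\begin{theorem}\label{atyp}
Let $\lambda\in\fh^\ast$ have atypicality $k$.
\begin{enumerate}[$(i)$]
\item The maximal complexity of a module in the block of $L(\lambda)$ is $2k$.
\item For any choice of Borel subalgebra, $c_{\cO}(M(\lambda))=\rk M(\lambda)=k$.
\end{enumerate}
In particular, equivalent blocks for any two algebras in \eqref{list} have the same atypicality.
\end{theorem}
\begin{proof}
Let $M$ lie in the block and suppose that $\cV(M)$ meets $V_S^\circ$. We may take $S$ adapted, and then $V(M')$ meets $V_S^\circ$ for a twist $M'$ of $M$. By Lemma~\ref{detect}, $\Ext^\bullet_{\cO}(M',\nabla(\C_\chi))\ne0$ for some $\chi\perp S$. The module $\nabla(\C_\chi)$ has highest weight $\chi$ for a Borel subalgebra in which the roots of $S$ are simple. So its atypicality is at least $|S|$. Hence $\rk M\le k$ and $c_{\cO}(M)\le2k$.

Now choose an iso-set $S\subset\Delta^+$ of size $k$ orthogonal to $\lambda+\rho$, and put $\fl=\fl_S$. Then $\Xi_\fl=\Z S$, and $L_\fl(\mu+\rho-\rho_\fl)$ is one dimensional for $\mu\in\lambda+\Z S$. The module $N_\fl(\lambda)$ lies in the block of $L(\lambda)$. By construction it has a twist $\nabla(K')$ with $K'$ one dimensional, and $K'$ is an $\fl'$-direct summand of $\nabla(K')$. By Theorem~\ref{thmrank}$(i)$, $\cV(N_\fl(\lambda))$ contains $V_S$. This proves $(i)$.

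Let $\mu=\lambda+\sum_{\beta\in S}t_\beta\beta$ with $t_\beta\in\Z_{\ge0}$. The groups $\Ext^\bullet_{\cO}(M(\lambda),N_\fl(\mu))$ are computed by the $\lambda$-weight space of the cochain complex of $\fn$. This complex vanishes in degrees greater than a constant times $\sum t_\beta$. By the character formula in Proposition~\ref{test}, its Euler characteristic is the coefficient of $e^\lambda$ in $e^\mu/\prod_{\beta\in S}(1+e^{-\beta})$, which is $\pm1$. Hence, for a constant $C$ and all $n$,
\[
\sum_{j\le Cn}\ \sum_{\chi\in\Z S}\dim\Ext^j_{\cO}(M(\lambda),N_\fl(\lambda+\chi))\ge\binom{n+k}{k}.
\]
By Proposition~\ref{test}, $\dim\cV(M(\lambda))\ge k$. Theorem~\ref{assoc}$(iii)$ and the bound $\rk M(\lambda)\le k$ now give $(ii)$.
\end{proof}

\begin{remark}
A simple module $L$ of atypicality $k$ has complexity $2k$ if and only if $\cV(L)\supset V_S$ for some iso-set $S$ of size $k$. By Theorem~\ref{atyp}$(i)$, this holds for at least one simple module in each block. For $\gl(m|n)$ it holds for all of them, by \cite{Zh}.
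\end{remark}

\subsection{Parabolic categories}
Let $\fr\supset\fh$ be a standard Levi subalgebra of $\fg_{\oa}$, and let $\cO^\fr\subset\cO$ be the subcategory of locally $\fr$-finite modules.

\begin{corollary}
The complexity in $\cO^\fr$ of a non-zero module $M\in\cO^\fr$ is $\dim\cV(M)$.
\end{corollary}
\begin{proof}
Define $b_j^\fr(M)$ using $\cO^\fr$. An indecomposable projective object of $\cO^\fr$ has simple top and is a summand of a module induced from $\cO^0$. Its projective dimension in $\cO$ is therefore at most $n=2|\Delta^+_{\oa}|$, and its numbers $b_j$ are uniformly bounded by \eqref{step}. Hence $b_j(M)\le C\sum_{i=j-n}^jb_i^\fr(M)$.

For $L\in\cO^\fr$, extensions in $\cO^\fr$ are given by $(\fg,\fr)$-cohomology, see Theorem~A of \cite{LNW}. So there is a Hochschild--Serre spectral sequence
\[
\Ext^p_{\cO^\fr}(M,L)\otimes H^q(\fr,\fh;\C)\Longrightarrow\Ext^{p+q}_{\cO}(M,L).
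\]
By Borel's theorem, $H^\bullet(\fr,\fh;\C)$ is generated by the coboundaries of elements of $\fh^\ast$, extended by zero on the root spaces. These cocycles extend to $(\fg,\fh)$, so the spectral sequence degenerates. Thus $b_j^\fr(M)\le b_j(M)$, and Theorem~\ref{main} applies.
\end{proof}

For $\fr=\fg_{\oa}$ this is the invariant called $z$-complexity in Section~9 of \cite{BKN}.

\appendix
\section{Example: $\gl(2|2)$}

Remark~5.7 of \cite{CS} suggests that $x_S\in X_M$ should imply $x_{S'}\in X_M$ for all $S'\subset S$. By Theorem~\ref{thmrank}$(ii)$, some Weyl group conjugate of $x_{S'}$ does lie in $X_M$. We show that the conjugation cannot be omitted.

Take $\fg=\gl(2|2)$ with the distinguished Borel subalgebra and the labelling of weights in \cite{CS}. Let $x_{ij}$ be a root vector for $\varepsilon_i-\delta_j$, and put $x=x_{12}+x_{21}$. Consider the Verma modules $M=M(-1,0|0,-1)$ and $M'=M(0,-1|0,-1)$. Lemma~5.19 of \cite{CS} gives
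\[
\DS_xM\ne0,\qquad\DS_{x_{22}}M=0,\qquad\DS_xM'=0.
\]
Let $s$ be the reflection in $\varepsilon_1-\varepsilon_2$, and put $N=\bT_sM$. The vector $x_{22}$ commutes with $f=E_{21}$. Case~1 in the proof of Theorem~\ref{thmrank}$(i)$ therefore shows that $\DS_{x_{12}}N\simeq\DS_{x_{22}}M=0$.

Twisting commutes with Kac induction, and for $\gl(2)$ it sends the anti-dominant Verma module to the dominant dual Verma module. With $K=M'/M$, we thus have exact sequences
\[
0\to M\to M'\to K\to0,\qquad 0\to K\to N\to M\to0.
\]
The standard $\Z$-grading of $\fg$ induces bounded gradings on these modules, in which $x$ has degree one. The first sequence gives $(\DS_xK)_i\simeq(\DS_xM)_{i+1}$. If $\DS_xN$ were zero, the second would give $(\DS_xM)_i\simeq(\DS_xK)_{i+1}$. The non-zero bounded graded space $\DS_xM$ would then be periodic, which is impossible. Hence $x_{12}+x_{21}\in X_N$, while $x_{12}\notin X_N$.

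\end{document}
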